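# Cobordism weights on fans and the denominators of K-theoretic balancing

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an arbitrary fan and an arbitrary formal group law, we give an integral balancing condition and a displacement rule for a ring of functions on the fan. The additive law gives Minkowski weights, the multiplicative law gives Shah's Grothendieck weights, and the universal law gives a presentation of the algebraic cobordism of every toric variety. We then find the optimal denominators in Shah's reduction of K-theoretic balancing to Minkowski balancing. In particular, Minkowski weights need not lift to Grothendieck weights, and the least multiplier that makes all of them lift in rank $n\ge2$ is $\prod_p p^{\lfloor (n-2)/p\rfloor}$.

## Introduction

Let $X$ be the toric variety of a fan $\Delta$. Fulton and Sturmfels [FS] presented the Chow groups of $X$ by generators and relations. The dual groups consist of balanced functions on $\Delta$, the *Minkowski weights*, which multiply by a displacement rule.

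Shah [Sh] did the same for the dual of the Grothendieck group $K_\circ(X)$, which is the operational K-theory of [AP] when $X$ is complete. His main theorem [Sh, Theorem 3.10] says that on a complete simplicial fan, $g:\Delta\to\mathbb Z$ is a *Grothendieck weight* exactly when
$$\sum_{\alpha\lessdot\beta}\langle u,v_{\beta,\alpha}\rangle\sum_{\beta\prec\gamma}\nu_\beta(\gamma)g(\gamma)=0\qquad(\alpha\in\Delta,\ u\in M_\alpha).\tag{$*$}$$
Here $\nu$ is the inverse of a rational Riemann–Roch matrix $\mu$ built from a generic flag. Non-simplicial fans are treated by refinement. Wang [W1, W2] has since found integral balancing conditions and product rules for complete strongly unimodular fans, along with an equivariant version.

Our first goal is a balancing theorem for every fan and every formal group law. The universal case is algebraic cobordism $\Omega_*$. Krishna and Uma [KU] computed its ring for smooth toric varieties, and González and Karu [GK1] computed the equivariant operational ring. Annala [An] proved the Künneth and duality theorems that make a theory of weights possible, as anticipated in [Sh, Remark 2.5]. We supply the balancing condition and the product. No denominators are used, so the weights may take values in any module over the Lazard ring $\mathbb L$, including torsion modules.

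Our second goal is to determine which denominators in $(*)$ are unavoidable. This is tied to a question of [Sh, Remark 5.2]: does every Minkowski weight *lift*, that is, occur as the leading term of a Grothendieck weight? Write
$$\Theta_j=\prod_p p^{\lfloor j/(p-1)\rfloor}=1,2,12,24,720,\dots\qquad(j=0,1,2,\dots)$$
for the Todd denominators. We prove the following.

- For every fan, $\Omega_*(X)$ has an explicit presentation with one generator for each cone. This gives a balancing condition for every formal group law (Theorem 3.4).
- The resulting weights multiply by an integral displacement rule (Theorem 4.1).
- On every fan, $(*)$ holds with a matrix $\mu$ whose entries within $j$ dimensions of the diagonal have common denominator $\Theta_j$. No choice of matrices achieves a smaller universal denominator (Theorem 5.6).
- The least multiplier that makes every Minkowski weight lift is $\prod_p p^{\lfloor(n-2)/p\rfloor}$ for fans in rank $n\ge2$. It is $\Theta_{d-1}$ for weights on $d$-dimensional cones, $d\ge1$. Both constants are optimal in K-theory and in cobordism (Theorem 5.1). Thus Shah's question has a positive answer exactly when $n\le3$.

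When the rank $n$ and the codimension $k$ are both fixed, we determine the optimal multiplier at all primes $p>n/(k+1)$. At smaller primes we prove upper and lower bounds, and in general the exact value remains open.

Several of our tools are adapted from elsewhere. We use equivariant multiplicities as Brion does for Chow groups [Br]. The recursion in Definition 3.2 is modelled on the local Euler–Maclaurin formulas of [BV, GP], with integral splittings in place of inner products or flags. The degeneration in Section 4 is a several-parameter form of the one in [FS]. Todd denominators occur in the analogous topological lifting problem [Bu], and our lower bound is a cyclotomic fixed point computation in the tradition of [AB].

### Notation and Conventions

We work over $\mathbb C$ and mostly follow [Sh]. The torus $T$ has character lattice $M$ and cocharacter lattice $N$, of rank $n$. The fan $\Delta$ is arbitrary, and $\Delta^{(k)}$ is its set of cones of codimension $k$. We write $\alpha\prec\beta$ if $\alpha$ is a face of $\beta$, $\alpha\precneqq\beta$ if it is a proper face, and $\alpha\lessdot\beta$ if it is a facet.

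A cone $\alpha$ has an affine chart $U_\alpha$, an orbit $O_\alpha$ and an orbit closure $V(\alpha)$. Put $N^\alpha=N\cap\operatorname{span}\alpha$, $N_\alpha=N/N^\alpha$ and $M_\alpha=M\cap\alpha^\perp$. The subtorus with cocharacter lattice $N^\alpha$ is $T^\alpha$. For $\alpha\prec\beta$, the image of $\beta$ in $N_\alpha\otimes\mathbb R$ is $\overline\beta$. If $\alpha\lessdot\beta$, its primitive generator is $v_{\beta,\alpha}$.

We identify $\operatorname{MW}^k(\Delta)=\operatorname{Hom}(A_k(X),\mathbb Z)$ with a group of functions on $\Delta^{(k)}$. The group $\operatorname{GW}(\Delta)$ consists of the functions $\alpha\mapsto c([\mathcal O_{V(\alpha)}])$ with $c\in\operatorname{Hom}(K_\circ(X),\mathbb Z)$.

The Lazard ring $\mathbb L=\bigoplus_{j\ge0}\mathbb L_j$ is a polynomial ring over $\mathbb Z$. Its formal group law and logarithm are
$$F(x,y)=x+y+\sum_{i,j\ge1} a_{ij}x^iy^j,\qquad \log_F t=\sum_{a\ge1}[\mathbb P^{a-1}]\frac{t^a}{a},$$
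and $\exp_F$ is the inverse of $\log_F$. In particular $a_{11}=-[\mathbb P^1]$.

## 2. Background and generalities on algebraic cobordism

We use the following properties of $\Omega_*$ from [LM]. By [GK2], every proper map $Z\to Y$ with $Z$ smooth has a class $[Z\to Y]$, with no projectivity assumption.

**(Ω1)** There are proper pushforwards, l.c.i. pullbacks, exterior products and Chern classes. They satisfy transverse base change and the projection and self-intersection formulas. We have $\Omega_*(\mathrm{pt})=\mathbb L$ and $c_1(L\otimes L')=F(c_1(L),c_1(L'))$.

**(Ω2)** For $Y'\subset Y$ closed, $\Omega_*(Y')\to\Omega_*(Y)\to\Omega_*(Y\smallsetminus Y')\to0$ is exact.

**(Ω3)** Pullback to a vector bundle is an isomorphism, and $\Omega_*((\mathbb P^l)^n)=\mathbb L[x_1,\dots,x_n]/(x_i^{l+1})$.

**(Ω4)** There are natural maps $\Omega_*(Y)\to K_\circ(Y)$ and $\tau:\Omega_*(Y)\to A_*(Y)\otimes\mathbb L_{\mathbb Q}$. They send $[\pi:Z\to Y]$ to $\pi_*[\mathcal O_Z]$ and to $\pi_*(\operatorname{td}_F(T_Z)\cap[Z])$, where $\operatorname{td}_F$ is the multiplicative class of $y/\exp_F y$. The first map is linear over the Todd genus $\mathbb L\to\mathbb Z$. The second is $\mathbb L$-linear, and for a point it is the inclusion $\mathbb L\subset\mathbb L_{\mathbb Q}$.

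For a line bundle $L$ on $Y$, the first three properties give
$$\Omega_*(L\smallsetminus\text{zero section})=\Omega_*(Y)/c_1(L)\Omega_*(Y).\tag{1}$$

For a lattice $M'$ with basis $u_1,\dots,u_r$, put $S(M')=\mathbb L[[x_{u_1},\dots,x_{u_r}]]$. Define $x_u$ for all $u\in M'$ by $x_{u+u'}=F(x_u,x_{u'})$. This ring is a domain, it is functorial in $M'$, and $x_u\ne0$ for $u\ne0$. Let $\varepsilon$ denote the constant term. The order of vanishing of a power series extends to a valuation on the fraction field. Limits always refer to this valuation, for which $S(M')$ is complete. For a representation $V$, let $\operatorname{eu}(V)$ be the product of the $x_u$ over its weights. We abbreviate $S=S(M)$.

We need only finite approximations to equivariant cobordism. Fix $T\cong(\mathbb C^*)^n$ and put $\mathbb E_l=(\mathbb C^{l+1}\smallsetminus0)^n$. For a subtorus $T'\subset T$ with character lattice $M'$ and a $T'$-scheme $Y$, set
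$$\Omega^{T'}_{(l)}(Y)=\Omega_*\big((Y\times\mathbb E_l)/T'\big).$$
This is an $S(M')$-module, with $x_u$ acting as the first Chern class of the line bundle attached to $u$. The following facts come from the definition, (Ω3), and repeated use of (1).

- For a representation $V$, we have $\Omega^{T'}_{(l)}(V)=\Omega^{T'}_{(l)}(\mathrm{pt})=S(M')/J_l$, where every element of $J_l$ has order greater than $l$. So limits of such classes as $l\to\infty$ make sense.
- We have $\Omega^T_{(l)}(T\times^{T'}Y)=\Omega^{T'}_{(l)}(Y)$.
- The forgetful map $\Omega^T_{(l)}(Y)\to\Omega_*(Y\times\mathbb E_l)\cong\Omega_*(Y)$ is onto, with kernel $(\ker\varepsilon)\,\Omega^T_{(l)}(Y)$.

**Lemma 2.1.** *Let $Z$ be a smooth $T'$-variety with finitely many orbits, and let $Z\to V$ be a proper equivariant map to a representation. Then the classes $[Z\to V]\in\Omega^{T'}_{(l)}(V)$ converge to*
$$\operatorname{eu}(V)\sum_{z\in Z^{T'}}\frac1{\operatorname{eu}(T_zZ)}.$$

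*Proof:* The group of an orbit of positive dimension is killed by $x_u$, for any $u\ne0$ trivial on the stabilizer. Let $w$ be a product of one such $x_u$ for each of these orbits. By (Ω2), we can write $w[Z]=\sum_z q_z[z]$, summed over the fixed points.

Pulling back to $z$ gives $w\equiv q_z\operatorname{eu}(T_zZ)$ modulo $J_l$. Every fixed point of $V$ has class $\operatorname{eu}(V)$, so pushing forward gives $w[Z\to V]\equiv\operatorname{eu}(V)\sum q_z$. The elements $w$ and $\operatorname{eu}(T_zZ)$ are nonzero and independent of $l$, and the lemma follows. ∎

**Proposition 2.2** (Annala [An]). *For $X$ toric and $Y$ any variety, $\Omega_*(X)\otimes_{\mathbb L}\Omega_*(Y)\to\Omega_*(X\times Y)$ is an isomorphism. If $X$ is complete, its operational cobordism is $\operatorname{Hom}_{\mathbb L}(\Omega_*(X),\mathbb L)$.*

A commutative ring $A$ with a formal group law is the same as an $\mathbb L$-algebra. As in [Sh, Section 2], the diagonal $\delta$ makes $\operatorname{Hom}_{\mathbb L}(\Omega_*(X),A)$ a commutative ring, with product $(c\cup c')(z)=(c\otimes c')(\delta_*z)$. It need not have a unit if $X$ is not complete.

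## 3. Balancing for an arbitrary formal group law

A singular orbit closure has no preferred cobordism class, so we make some choices.

**Definition 3.1.** A *marking* of $\Delta$ consists of a smooth subdivision $\widetilde\Delta$ and, for each $\alpha\in\Delta$,

- a cone $\widetilde\alpha\in\widetilde\Delta$ with $\widetilde\alpha\subset\alpha$ and $\dim\widetilde\alpha=\dim\alpha$;
- a splitting $s_\alpha:M/M_\alpha\to M$ of the quotient map.

No compatibility between different cones is required. The variety $W_\alpha=V(\widetilde\alpha)$ resolves $V(\alpha)$. We write $b_\alpha=[W_\alpha\to X]$, both in $\Omega_*(X)$ and in $\Omega^T_{(l)}(X)$. A *weight* with values in an $\mathbb L$-module $A$ is a function $\alpha\mapsto c(b_\alpha)$ with $c\in\operatorname{Hom}_{\mathbb L}(\Omega_*(X),A)$. For $A=\mathbb L$ we call it a *cobordism weight*.

Put $S_\beta=S(M/M_\beta)$, with fraction field $Q_\beta$. For $\alpha\prec\beta$, let $j_{\alpha\beta}$ be the composite $S_\alpha\xrightarrow{s_\alpha}S\to S_\beta$. It is a section of the projection $S_\beta\to S_\alpha$. It therefore preserves order and extends to $Q_\alpha\to Q_\beta$. Define
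$$H_{\alpha\beta}=\sum_\kappa\ \prod_{\rho\subset\kappa,\ \rho\not\subset\widetilde\alpha}\frac1{x_{u_{\kappa,\rho}}}\in Q_\beta .$$
Here $\kappa$ runs over the cones of $\widetilde\Delta$ with $\widetilde\alpha\subset\kappa\subset\beta$ and $\dim\kappa=\dim\beta$. The product is over rays $\rho$ of $\kappa$, and $(u_{\kappa,\rho})_\rho$ is the basis of $M/M_\beta$ dual to the ray generators of $\kappa$. Note that $H_{\beta\beta}=1$.

**Definition 3.2.** Given a family $E=(E_\beta\in Q_\beta)_{\beta\in\Delta}$, define $r_\beta(E)\in Q_\beta$ recursively by
$$E_\beta=\sum_{\alpha\prec\beta}H_{\alpha\beta}\,j_{\alpha\beta}(r_\alpha(E)).\tag{2}$$
In terms of the operators $D_{\alpha\beta}=H_{\alpha\beta}\,j_{\alpha\beta}$, the solution is
$$r_\beta(E)=\sum_{\alpha_0\precneqq\dots\precneqq\alpha_i=\beta}(-1)^iD_{\alpha_{i-1}\alpha_i}\cdots D_{\alpha_0\alpha_1}(E_{\alpha_0}).$$
When $r_\beta(E)$ lies in $S_\beta$, we let $c_\beta(E)\in\mathbb L$ be its constant term.

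The families we use come from geometry. Write $U_\beta=T\times^{T^\beta}U'_\beta$, where $U'_\beta$ is the toric variety of $\beta$ in the lattice $N^\beta$. Embed $U'_\beta$ as a closed invariant subvariety of a $T^\beta$-representation $V_\beta$ with nonzero weights. Restriction to $U_\beta$ followed by pushforward gives an $S$-linear map
$$p_\beta:\Omega^T_{(l)}(X)\to\Omega_{(l)}^{T^\beta}(V_\beta).$$
We say that a sequence $z_l\in\Omega^T_{(l)}(X)$ *has multiplicities $E$* if $p_\beta(z_l)\to\operatorname{eu}(V_\beta)E_\beta$ for every $\beta$.

If $\alpha\prec\beta$, the part of $W_\alpha$ over $U'_\beta$ is smooth, and its fixed points are indexed by the cones $\kappa$ above. So Lemma 2.1 shows that $b_\alpha$ has multiplicity $H_{\alpha\beta}$ at $\beta$. If $\alpha\not\prec\beta$, then $V(\alpha)$ misses $U_\beta$ and $p_\beta(b_\alpha)=0$.

**Proposition 3.3.**

1. *Every element of $\Omega^T_{(l)}(X)$ has an expression $\sum_\beta s_\beta(h_\beta)b_\beta$ with $h_\beta\in S_\beta$. If it comes from a closed invariant subset $Y$, only cones with $V(\beta)\subset Y$ are needed.*
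2. *Suppose $(z_l)$ has multiplicities $E$. Then $r_\beta(E)\in S_\beta$ for all $\beta$. For $l$ large, every such expression of $z_l$ satisfies $\varepsilon(h_\beta)=c_\beta(E)$. In particular, the image of $z_l$ in $\Omega_*(X)$ is then $\sum_\beta c_\beta(E)b_\beta$.*

*Proof:* (1) Let $O_\beta$ be an open orbit of $Y$. Its group is a quotient of $S_\beta$, generated by the restriction of $b_\beta$. Subtract a suitable $s_\beta(h_\beta)b_\beta$, apply (Ω2), and induct on the number of orbits.

(2) Choose any expression of each $z_l$, with coefficients $h_\beta^{(l)}$. Apply $p_\beta$ and divide by $\operatorname{eu}(V_\beta)$. Since the coefficients have nonnegative order, we obtain
$$\sum_{\alpha\prec\beta}H_{\alpha\beta}\,j_{\alpha\beta}(h^{(l)}_\alpha)\longrightarrow E_\beta .$$
Comparing with (2) and inducting on $\dim\beta$ gives $h^{(l)}_\beta\to r_\beta(E)$. As $S_\beta$ is complete, the limit lies in $S_\beta$, and the constant terms eventually equal $c_\beta(E)$. This holds for every choice of expressions. Hence only finitely many $l$ admit an expression with different constant terms. ∎

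For $u\in M_\alpha$, let $E^{\alpha,u}_\beta=x_uH_{\alpha\beta}$ if $\alpha\prec\beta$, and let it be $0$ otherwise. These are the multiplicities of $x_ub_\alpha$. We may therefore define
$$\langle u;\alpha,\beta\rangle=c_\beta(E^{\alpha,u})\in\mathbb L .$$
This coefficient depends only on $u$ and the marked cones between $\alpha$ and $\beta$.

**Theorem 3.4.** *Let $\Delta$ be any marked fan. The $\mathbb L$-module $\Omega_*(X)$ is presented by the generators $b_\alpha$ and the relations*
$$\sum_{\alpha\precneqq\beta}\langle u;\alpha,\beta\rangle\, b_\beta=0\qquad(\alpha\in\Delta,\ u\in M_\alpha).$$
*It suffices to let $u$ run over a basis of $M_\alpha$. Consequently, a function $g$ from $\Delta$ to an $\mathbb L$-module is a weight if and only if*
$$\sum_{\alpha\precneqq\beta}\langle u;\alpha,\beta\rangle\, g(\beta)=0\tag{3}$$
*for all such $\alpha$ and $u$. The coefficient $\langle u;\alpha,\beta\rangle$ lies in $\mathbb L_{\dim\beta-\dim\alpha-1}$, and it equals $\langle u,v_{\beta,\alpha}\rangle$ when $\alpha\lessdot\beta$.*

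*Proof:* The $b_\alpha$ generate by Proposition 3.3(1). The relations hold by Proposition 3.3(2), because the forgetful map kills $x_ub_\alpha$.

Fix a basis of each $M_\alpha$. Let $P$ be the $\mathbb L$-module with generators $e_\alpha$ and the corresponding relations. Choose $l$ so large that Proposition 3.3(2) applies to the zero sequence, and to $x_ub_\alpha$ for every $\alpha$ and every basis element $u$. The case of the zero sequence shows that
$$c:\Omega^T_{(l)}(X)\to P,\qquad\sum s_\beta(h_\beta)b_\beta\mapsto\sum\varepsilon(h_\beta)e_\beta$$
is well defined and $\mathbb L$-linear.

We claim that $c(hb_\alpha)=\varepsilon(h)e_\alpha$ for all $h\in S$, and we use descending induction on $\dim\alpha$. If $(u_i)$ is the basis of $M_\alpha$, the $x_{u_i}$ generate the kernel of $S\to S_\alpha$. So we can write
$$h=s_\alpha(h')+\sum_ih_ix_{u_i},\qquad\varepsilon(h')=\varepsilon(h).$$
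As a class on $V(\alpha)$, the element $x_{u_i}b_\alpha$ restricts to zero on $O_\alpha$. By (Ω2) and Proposition 3.3,
$$x_{u_i}b_\alpha=\sum_{\alpha\precneqq\beta}s_\beta(h_{i\beta})b_\beta,\qquad\varepsilon(h_{i\beta})=\langle u_i;\alpha,\beta\rangle .$$
The induction hypothesis now gives
$$c(h_ix_{u_i}b_\alpha)=\varepsilon(h_i)\sum_{\alpha\precneqq\beta}\langle u_i;\alpha,\beta\rangle e_\beta=0,$$
which proves the claim. Thus $c$ kills the kernel of the forgetful map, and it induces an inverse to $P\to\Omega_*(X)$.

Give each $x_u$ degree $-1$. Then $H_{\alpha\beta}$ is homogeneous of degree $\dim\beta-\dim\alpha$, which gives the statement about degrees. If $\alpha\lessdot\beta$, let $w$ be the generator of $M_\alpha/M_\beta$ with $\langle w,v_{\beta,\alpha}\rangle=1$. Then $r_\alpha(E^{\alpha,u})=0$ and $r_\beta(E^{\alpha,u})=x_u/x_w$. The constant term of the latter is $\langle u,v_{\beta,\alpha}\rangle$. ∎

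The value $g(0)$ at the zero cone occurs in none of the equations (3). We will use this in Section 5.

**Corollary 3.5.** *The $\mathbb Z$-valued weights for the law $x+y$ are the Minkowski weights. Those for the law $x+y-xy$ are the Grothendieck weights.*

*Proof:* The first law kills $\mathbb L_{>0}$, so (3) becomes the condition of [FS]. The second is classified by the Todd genus. Toric singularities are rational, so $\Omega_*(X)\otimes_{\mathbb L}\mathbb Z\to K_\circ(X)$ sends $b_\alpha$ to $[\mathcal O_{V(\alpha)}]$, and it is onto. The leading terms of our relations present $A_*(X)$. Hence the source has rank at most $\operatorname{rk}A_*(X)=\operatorname{rk}K_\circ(X)$. The kernel is therefore torsion, and the two groups have the same dual. ∎

**Example 3.6.** Let $\Delta=\widetilde\Delta$ be smooth, and let $\beta$ have ray generators $v_1,v_2$. The splittings at these rays are characters $w_i$ with $\langle w_i,v_i\rangle=1$. Put $m_i=\langle u,v_i\rangle$. At the $i$-th ray, the recursion for $E^{0,u}$ gives $m_i+\binom{m_i}2a_{11}x_{w_i}+\cdots$. One more step gives
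$$\langle u;0,\beta\rangle=-[\mathbb P^1]\left(m_1m_2-\binom{m_1}2\langle w_1,v_2\rangle-\binom{m_2}2\langle w_2,v_1\rangle\right).$$

## 4. Products of weights

We replace the displacement vector of [FS] by a small cone of displacements. Fix $\alpha\in\Delta$ of codimension $r$. Choose a basis $u_1,\dots,u_r$ of $M_\alpha$, and put
$$C=\{u_1\ge0,\dots,u_r\ge0\}\subset N_\alpha\otimes\mathbb R .$$
We require that for all $\beta,\gamma\succ\alpha$, the cone $\overline\beta-\overline\gamma$ either contains $C$ or misses its interior. This can be arranged because every nonempty open cone contains the interior of a full-dimensional smooth cone. Let $v$ be an interior point of $C$.

Let $\Sigma$ be the fan of $W_\alpha$ in $N_\alpha$. The cones
$$\{(a,b)\in\kappa\times\kappa':a-b\in C'\}\qquad(\kappa,\kappa'\in\Sigma,\ C'\prec C)$$
form a fan in $N_\alpha\times N_\alpha$. Those with $C'=0$ form a smooth subfan, the diagonal copy of $\Sigma$. Choose a smooth subdivision $\Gamma$ that leaves this subfan unchanged [CLS, Theorem 11.1.9].

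Give $\Delta\times\Delta$ the product marking. For $\beta,\gamma\succ\alpha$, set
$$E^\alpha_{\beta\times\gamma}=\prod_{i=1}^rx_{(u_i,-u_i)}\cdot\sum_\kappa\prod_w\frac1{x_w}\ \in Q_{\beta\times\gamma}.$$
Here $\kappa$ runs over the cones of $\Gamma$ that lie in $\overline\beta\times\overline\gamma$ and have the same dimension as it. The character $w$ runs over the basis of $M_\alpha/M_\beta\oplus M_\alpha/M_\gamma$ dual to the ray generators of $\kappa$. Put $E^\alpha_{\beta\times\gamma}=0$ for all other pairs.

**Theorem 4.1.** *The coefficients $m^\alpha_{\beta,\gamma}=c_{\beta\times\gamma}(E^\alpha)$ are defined, and they lie in $\mathbb L_{\operatorname{codim}\alpha-\operatorname{codim}\beta-\operatorname{codim}\gamma}$. For weights $g_1,g_2$ with values in any $\mathbb L$-algebra,*
$$(g_1\cup g_2)(\alpha)=\sum_{\substack{\alpha\prec\beta,\gamma\\ \overline\beta\cap(\overline\gamma+v)\ne\emptyset}}m^\alpha_{\beta,\gamma}\,g_1(\beta)g_2(\gamma).$$

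*Proof:* Let $Z$ be the toric variety of $\Gamma$. The map $(a,b)\mapsto(a,b,a-b)$ induces a proper morphism $Z\to X\times X\times\mathbb A^r$. It is $T\times T$-equivariant, where $\mathbb A^r$ has weights $(u_i,-u_i)$. By (Ω3), its class is the pullback of a unique $z_l\in\Omega^{T\times T}_{(l)}(X\times X)$.

The part of $Z$ over $(\mathbb C^*)^r$ is given by the diagonal subfan. It is $W_\alpha\times(\mathbb C^*)^r$, and its fiber over $1$ maps diagonally to $X\times X$. Restricting to this fiber shows that $z_l$ forgets to $\delta_*b_\alpha$.

Next we compute multiplicities. The part of $Z$ over $U'_\beta\times U'_\gamma\times\mathbb A^r$ is empty unless $\alpha\prec\beta,\gamma$. In that case it is the smooth toric variety of the cones of $\Gamma$ inside $\overline\beta\times\overline\gamma$, taken in the lattice $N^\beta/N^\alpha\oplus N^\gamma/N^\alpha$. Apply Lemma 2.1 to its map to $V_\beta\oplus V_\gamma\oplus\mathbb A^r$. This shows that $(z_l)$ has multiplicities $E^\alpha$. Proposition 3.3 then gives
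$$\delta_*b_\alpha=\sum_{\beta,\gamma}m^\alpha_{\beta,\gamma}\,b_\beta\times b_\gamma .$$
The degrees follow by homogeneity.

It remains to restrict the range of the sum. Suppose $E^\alpha_{\beta\times\gamma}\ne0$. Then some $\kappa$ occurs in its definition, and no $(u_i,-u_i)$ vanishes identically on $\kappa$. A relative interior point $(a,b)$ of $\kappa$ therefore has $a-b$ in the interior of $C$. By the choice of $C$, we get $v\in\overline\beta-\overline\gamma$. This condition persists when $\beta$ and $\gamma$ are enlarged. By the chain formula in Definition 3.2, it holds whenever $m^\alpha_{\beta,\gamma}\neq0$. ∎

**Example 4.2.** Let $X=\mathbb P^1$, with rays $\rho_\pm$, and take $\alpha=0$ and $C=\rho_+$. The recursion gives $1$ at $\rho_+\times0$ and at $0\times\rho_-$. At $\rho_+\times\rho_-$ it gives $(F(x,y)-x-y)/xy$, and elsewhere it gives $0$. Thus
$$(g_1\cup g_2)(0)=g_1(\rho_+)g_2(0)+g_1(0)g_2(\rho_-)-[\mathbb P^1]\,g_1(\rho_+)g_2(\rho_-).$$

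## 5. Lifts of Minkowski weights and optimal denominators

A Grothendieck or cobordism weight *lifts* $f\in\operatorname{MW}^k(\Delta)$ if it equals $f$ on $\Delta^{(k)}$ and vanishes on cones of smaller codimension. The integers $a$ such that $af$ lifts form an ideal.

Let $D(k,n)$ be the least positive integer $a$ such that $af$ has a Grothendieck lift for every fan in rank $n$ and every $f\in\operatorname{MW}^k$. Define $D_\Omega(k,n)$ in the same way, using cobordism lifts on all marked fans. Applying the Todd genus shows that $D(k,n)$ divides $D_\Omega(k,n)$. Put
$$\Lambda(k,m)=\operatorname{lcm}\{a_1\cdots a_k:\ a_i\ge1,\ a_1+\dots+a_k\le m\}.$$

**Theorem 5.1.** *Let $1\le k<n$.*

1. *Each of the following integers divides the next:*
$$\frac{\Lambda(k,n-1)}{\operatorname{lcm}(1,\dots,\lfloor (n-1)/k\rfloor)},\qquad D(k,n),\qquad D_\Omega(k,n),\qquad\Lambda(k,n-1).$$
2. *If $p$ is a prime with $n<(k+1)p$, then*
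$$\operatorname{ord}_pD(k,n)=\operatorname{ord}_pD_\Omega(k,n)=\min\Big(k-1,\Big\lfloor\frac{n-k-1}{p-1}\Big\rfloor\Big).$$
3. *Put $d=n-k$. Both $D(k,n)$ and $D_\Omega(k,n)$ divide $\Theta_{d-1}$, and both equal it when $k\ge d$.*
4. *For each $n\ge 2$,*
$$\operatorname*{lcm}_{1\le k<n}D(k,n)=\operatorname*{lcm}_{1\le k<n}D_\Omega(k,n)=\prod_pp^{\lfloor(n-2)/p\rfloor}.$$

We begin with the upper bounds. The lifts will be polynomials in $f$, and their nonlinear terms are needed to reach the optimal constants.

Let $\psi(x)=ax+\psi_2x^2+\cdots\in\mathbb L_{\mathbb Q}[x]$ with $a\in\mathbb Z$. Call $\psi$ *$(k,m)$-integral* if, for every integral form $P$ of degree $k$ in any number of variables, the series
$$\psi\big(P(\log_Ft_1,\log_Ft_2,\dots)\big)$$
has coefficients in $\mathbb L$ up to total degree $m$ in the $t_i$.

**Proposition 5.2.** *Let $0\le k<n$. If $\psi=ax+\cdots$ is $(k,n-1)$-integral, then $D_\Omega(k,n)$ divides $a$.*

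*Proof:* Let $f\in\operatorname{MW}^k(\Delta)$. By equivariant completion [Su], $\Delta$ is a subfan of a complete fan $\Delta'$. Denote its variety by $X'$ and its orbit closures by $V'(\beta)$.

On a complete toric variety, $A^k=\operatorname{Hom}(A_k,\mathbb Z)$ by [FMSS, Theorem 3]. So the extension of $f$ by zero is a class $\xi\in A^k(X')$. By the same theorem, $\xi$ restricts to zero on $V'(\beta)$ for $\beta\notin\Delta$. Consider the $\mathbb L$-linear form
$$\lambda:\Omega_*(X')\to\mathbb L_{\mathbb Q},\qquad\lambda(z)=\deg\big(\psi(\xi)\cap\tau(z)\big).$$
It kills classes from $X'\smallsetminus X$, so it descends to $\Omega_*(X)$ by (Ω2).

Choose smooth projective toric resolutions $W'_\beta\to V'(\beta)$. Then
$$\lambda([W'_\beta\to X'])=\int_{W'_\beta}\psi(\xi)\operatorname{td}_F(T_{W'_\beta}).$$
This is $0$ if $\operatorname{codim}\beta<k$, and it is $af(\beta)$ if $\operatorname{codim}\beta=k$.

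We claim that it lies in $\mathbb L$ whenever $\beta\ne0$. The Chow ring of $W=W'_\beta$ is generated by classes $y_i$ of very ample divisors. Hence $\xi|_W=P(y_1,y_2,\dots)$ for an integral form $P$ of degree $k$. Put $t_i=\exp_Fy_i$. Since $\dim W\le n-1$, the class $\psi(\xi)|_W$ is an $\mathbb L$-linear combination of monomials in the $t_i$. By adjunction and (Ω4),
$$\int_Wt_{i_1}\cdots t_{i_j}\operatorname{td}_F(T_W)=\int_Y\operatorname{td}_F(T_Y)=[Y]\in\mathbb L,$$
where $Y$ is a general complete intersection of divisors in the classes $y_{i_1},\dots,y_{i_j}$. This proves the claim.

By (Ω2) and induction on orbits, $b_\alpha$ is the restriction of $[W'_\alpha\to X']$ plus an $\mathbb L$-linear combination of the $[W'_\beta\to X']$ with $\alpha\precneqq\beta$. Set $g(\alpha)=\lambda(b_\alpha)$ for $\alpha\neq0$, and set $g(0)=0$. This function takes values in $\mathbb L$. It satisfies (3), because $g(0)$ does not occur there. So it is a cobordism weight lifting $af$. ∎

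The lower bounds come from cyclic quotients of projective space. Given $1\le k<n$ and a prime $p$, define $e\ge1$ and $q,q',r$ by
$$kp^{e-1}<n\le kp^e,\qquad q=p^e,\qquad q'=q-q/p,\qquad r=n-kp^{e-1}.\tag{4}$$
Thus $1\le r\le kq'$.

**Proposition 5.3.** *There are a projective simplicial fan in rank $n$ and a weight $f\in\operatorname{MW}^k$ with the following property. If $af$ has a Grothendieck lift, then*
$$\operatorname{ord}_pa\ge(k-1)(e-1)+\lfloor(r-1)/q'\rfloor .$$

*Proof:* Choose $w_0,\dots,w_n\in\mathbb Z/q$ as follows:

- $w_0=\dots=w_k=0$;
- each nonzero multiple of $p$ occurs exactly $k$ times;
- the remaining $r$ entries are units, each occurring at most $k$ times.

Let the group $G$ of $q$-th roots of unity act on $\mathbb P^n$ with these weights, and let $\pi:\mathbb P^n\to X=\mathbb P^n/G$ be the quotient. Then $X$ is projective, simplicial and toric. The $q$-th powers of the coordinates define a finite map $X\to\mathbb P^n$, and hence an ample line bundle $L$ with $\pi^*L=\mathcal O(q)$.

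Each $k$-dimensional orbit closure is the image of a coordinate $k$-plane under a map whose degree divides $q$. Therefore
$$f(\alpha)=q^{1-k}\deg_LV(\alpha)$$
is an integral Minkowski weight.

Since $A_*(X)_{\mathbb Q}\cong A_*(\mathbb P^n)_{\mathbb Q}$, the space $K_\circ(X)_{\mathbb Q}$ has dimension $n+1$. A complete flag of orbit closures has Hilbert polynomials of degrees $0,\dots,n$. So $z\mapsto\chi(z\otimes L^j)$ identifies $K_\circ(X)_{\mathbb Q}$ with the polynomials in $j$ of degree at most $n$.

Let $g$ lift $af$, and view it as an integral linear form on $K_\circ(X)$. Evaluating on the flag shows that
$$g(z)=a\,q^{1-k}\,h\quad\text{whenever}\quad\chi(z\otimes L^j)=h\,\frac{j^k}{k!}+O(j^{k-1}).\tag{5}$$

Index the isotypic summands $\mathcal F_c$ of $\pi_*\mathcal O$ so that $\chi(\mathcal F_c\otimes L^j)$ counts monomials of degree $qj$ and weight $-c$, for $j\ge0$. For a polynomial $\theta(t)=\sum\theta_ct^c$ with integer coefficients, put $z_\theta=\sum\theta_c[\mathcal F_c]$. Then
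$$\chi(z_\theta\otimes L^j)=\frac1q\sum_{\zeta\in G}\theta(\zeta)\cdot[t^{qj}]\prod_{i=0}^n\frac1{1-\zeta^{w_i}t}.$$

Take $\theta=(1-t^{q/p})\eta$ with $\eta\in\mathbb Z[t]$ arbitrary. Only primitive roots $\zeta$ contribute. For these, the product has a pole of order $k+1$ at $t=1$, and its other poles have order at most $k$. Fix a primitive $\zeta$ and put $\Pi=\prod_{i>k}(1-\zeta^{w_i})$. Partial fractions give
$$\chi(z_\theta\otimes L^j)=q^{k-1}\operatorname{Tr}_{\mathbb Q(\zeta)/\mathbb Q}\big(\theta(\zeta)/\Pi\big)\frac{j^k}{k!}+O(j^{k-1}).$$
By (5), the trace of $a(1-\zeta^{q/p})\eta(\zeta)/\Pi$ is an integer for every $\eta$.

Let $\Phi_q$ be the cyclotomic polynomial. The trace dual of $\mathbb Z[\zeta]$ is generated by $1/\Phi_q'(\zeta)$, which is a unit times $(1-\zeta^{q/p})/q$. Hence $aq/\Pi\in\mathbb Z[\zeta]$.

The product of $1-\zeta^w$ over the nonzero multiples $w$ of $p$ is $p^{e-1}$. For a unit $w$ we have $\operatorname{ord}_p(1-\zeta^w)=1/q'$. Therefore
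$$\operatorname{ord}_pa+e\ge k(e-1)+r/q'.$$
Rounding up gives the stated bound. ∎

*Proof of Theorem 5.1:* (1) The polynomial $\Lambda(k,n-1)x$ is $(k,n-1)$-integral, by the formula for $\log_F$. This gives the upper bound.

The number $\operatorname{ord}_p\Lambda(k,n-1)$ is the maximum of $e_1+\dots+e_k$ subject to $\sum p^{e_i}\le n-1$. By convexity, it is attained with the $e_i$ differing by at most one. In the notation (4), it is therefore
$$k(e-1)+\lfloor(r-1)/q'\rfloor.$$
The denominator in (1) has $p$-adic order $e-1$. So Proposition 5.3 gives the lower bound.

(2) If $n\le kp$, then $e=1$. Both bounds in (1) then have order $\lfloor(n-k-1)/(p-1)\rfloor$, which is at most $k-1$. If $kp<n<(k+1)p$, the stated minimum is $k-1$. Proposition 5.3 gives this as a lower bound. Proposition 5.2 and Lemma A.1(1) give it as an upper bound.

(3) Since $\operatorname{ord}_pa\le(a-1)/(p-1)$, the integer $\Lambda(k,n-1)$ divides $\Theta_{d-1}$. If $k\ge d$, then $n\le kp$ for every $p$, and the first case of (2) gives equality.

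(4) Put $s=\lfloor(n-2)/p\rfloor$. Proposition 5.2 and Lemma A.1(2) show that $\operatorname{ord}_pD_\Omega(k,n)\le s$ for all $k$. Now take $k=s+1$. Then $k<n\le kp+1$ and $n-k-1\ge s(p-1)$. So (2) gives $\operatorname{ord}_pD(k,n)=s$. ∎

**Corollary 5.4.** *All Minkowski weights of codimension $k$ in rank $n$ lift if and only if $k\in\{0,1,n-1,n\}$. This holds for both Grothendieck and cobordism weights.*

*Proof:* For $k=n$, extend by zero. For $k=0$ and $k=n-1$, apply Proposition 5.2 with $\psi=x$. For $k=1$, use the truncation of $\exp_F$ in degree $n-1$: it is $(1,n-1)$-integral because $\exp_F(\sum c_i\log_Ft_i)$ is an iterated formal sum of the $t_i$ and their formal inverses. If $2\le k\le n-2$, the bound in Proposition 5.3 is positive for $p=2$. ∎

**Example 5.5.** The smallest obstruction can be checked by hand. Let $X$ be the quotient of $\mathbb P^4$ by the involution $\operatorname{diag}(1,1,1,-1,-1)$. Let $V(\alpha_{ab})$ be the image of a coordinate subspace with $a$ invariant and $b$ anti-invariant coordinates, and let $h_{ab}$ be its Hilbert polynomial. Counting invariant monomials of degree $2j$ gives
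$$h_{31}-h_{22}=\tfrac12j(j+1),\qquad h_{21}=(j+1)^2,\qquad h_{11}=j+1 .$$
Every Grothendieck weight therefore satisfies
$$2\big(g(\alpha_{31})-g(\alpha_{22})\big)=g(\alpha_{21})-g(\alpha_{11}).$$
The weight $f$ of Proposition 5.3 is $2$ on $\alpha_{30}$ and $1$ on the other nine two-dimensional cones. A lift would make the right side equal to $1$, so none exists. By [Sh, Proposition 5.3], the dimension filtration of $K_\circ(X)$ is not saturated.

We can now return to $(*)$. Let $\mu=(\mu_\alpha(\beta))_{\alpha\prec\beta}$ be a rational matrix with $\mu_\alpha(\alpha)=1$, and let $\nu$ be its inverse. Call $\mu$ a *comparison matrix* if $(*)$ characterizes $\operatorname{GW}(\Delta)$. Equivalently, the Grothendieck weights are the integer-valued functions of the form
$$(\mu f)(\alpha)=\sum_{\alpha\prec\beta}\mu_\alpha(\beta)f(\beta),\qquad f\in\operatorname{MW}^*(\Delta)_{\mathbb Q}.$$

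**Theorem 5.6.** *Every fan has a comparison matrix such that, for all $j$, both $\Theta_j\mu_\alpha(\beta)$ and $\Theta_j\nu_\alpha(\beta)$ are integers whenever $\dim\beta-\dim\alpha\le j$.*

*Conversely, fix $j$ and an integer $c$. Suppose that every projective simplicial fan has a comparison matrix with $c\mu_\alpha(\beta)\in\mathbb Z$ whenever $\dim\beta-\dim\alpha\le j$. Then $\Theta_j$ divides $c$.*

*Proof:* The Riemann–Roch isomorphism $K_\circ(X)_{\mathbb Q}\to A_*(X)_{\mathbb Q}$ of [F, Chapter 18] sends $[\mathcal O_{V(\alpha)}]$ to the pushforward of the Todd class of $W_\alpha$. The class $\Theta_j\operatorname{td}_j$ is an integral polynomial in Chern classes [H, Lemma 1.7.3], and $A_*(V(\alpha))$ is generated by orbit closures. So this pushforward can be written as
$$\sum_{\alpha\prec\beta}\mu_\alpha(\beta)[V(\beta)],\qquad \mu_\alpha(\alpha)=1,\quad\Theta_{\dim\beta-\dim\alpha}\,\mu_\alpha(\beta)\in\mathbb Z.$$
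Dualizing shows that $\mu$ is a comparison matrix. The bounds for $\mu$ and for its inverse follow because $\Theta_i\Theta_j$ divides $\Theta_{i+j}$.

For the converse, take $k=j+1$ and $n=2k$. Let $f$ be the weight of Proposition 5.3 for a prime $p$. It is supported on cones of dimension $j+1$, so $c\mu f$ is integral on all nonzero cones. Some nonzero multiple of $c\mu f$ is a Grothendieck weight, so $c\mu f$ satisfies (3) for the multiplicative law. Changing its value at the zero cone to $0$ gives a lift of $cf$. Proposition 5.3 now gives $\operatorname{ord}_pc\ge\lfloor j/(p-1)\rfloor$. ∎

## Appendix A. Integral polynomials

**Lemma A.1.** *Let $1\le k\le m$ and let $p$ be prime. There is a $(k,m)$-integral polynomial $ax+\cdots$ with $\operatorname{ord}_pa=s$ in each of the following cases:*

1. *$s=k-1$ and $m\le(k+1)p-2$;*
2. *$s=\lfloor(m-1)/p\rfloor$.*

*Proof:* Put $x=P(\log_Ft_1,\log_Ft_2,\dots)$, and let $x_j$ be its part of degree $j$. We discard all terms of degree above $m$, and write $\equiv$ for equality modulo series with coefficients in $\mathbb L_{(p)}$.

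It suffices to find $\psi=p^sx+\cdots\in\mathbb L[1/p][x]$, of degree at most $p$ and independent of $P$, with $\psi(x)\equiv0$. Multiplying by the prime-to-$p$ part of $\Lambda(k,m)^p$ then clears the other denominators.

The series $x$ is an integral combination of terms
$$\prod_{i=1}^k[\mathbb P^{a_i-1}]\frac{t_{n_i}^{a_i}}{a_i},\qquad\sum a_i\le m .$$
For such a term, put $e_i=\operatorname{ord}_pa_i$.

(1) Consider a term with $\sum e_i\ge k$. If some $e_i\ge2$, the binomial expansion of $(1+(p-1))^{e_i}$ gives
$$\sum a_i\ge k+(p-1)\sum e_i+(p-1)^2>m,$$
which is impossible. So all $e_i$ equal $1$, and the bound on $m$ forces all $a_i$ to equal $p$. Thus
$$p^{k-1}x\equiv[\mathbb P^{p-1}]^kP(t_1^p,t_2^p,\dots)/p.$$

Only the $x_j$ with $j\le k+p-2$ contribute to $x^p$, and these are $p$-integral. Since $(k+1)p>m$, we get
$$x^p/p\equiv x_k^p/p\equiv P(t_1^p,t_2^p,\dots)/p.$$
So we may take $\psi=p^{k-1}x-[\mathbb P^{p-1}]^kx^p/p$.

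(2) Put $r=s+1$, so that $m\le pr$. If no term has $\sum e_i\ge r$, take $\psi=p^sx$. Any term with $\sum e_i\ge r$ satisfies
$$pr\le\sum pe_i\le\sum p^{e_i}\le\sum a_i\le m\le pr.$$
Hence $m=pr$ and $a_i=p^{e_i}=pe_i$ for all $i$. If $p$ is odd, then all $a_i=p$ and $k=r$, so (1) applies.

Now let $p=2$. Then $r-k$ of the $a_i$ equal $4$, and the other $2k-r$ equal $2$. Let $R(t)$ be the part of degree $r$ of $P(t_1+t_1^2,t_2+t_2^2,\dots)$. We obtain
$$2^{r-1}x\equiv\tfrac12[\mathbb P^1]^{2k-r}[\mathbb P^3]^{r-k}R(t_1^2,t_2^2,\dots).\tag{6}$$

We have $\operatorname{ord}_2a\le a-1$, with equality only for $a=1,2$. So each $y_j=2^{j-k}x_j$ is $2$-integral, and $y_r$ is congruent to $[\mathbb P^1]^{r-k}R$ modulo $2$. The cross terms of degree $2r$ in $x^2$ occur in equal pairs. Therefore
$$2^{2(r-k)-1}x^2=\sum_{i+j\le 2r}2^{2r-1-i-j}y_iy_j\equiv\tfrac12y_r^2\equiv\tfrac12[\mathbb P^1]^{2r-2k}R(t_1^2,t_2^2,\dots).\tag{7}$$

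It remains to compare the coefficients in (6) and (7). The coefficient of $xyz^2$ in the associativity identity for $F$ gives $2a_{22}=2a_{11}a_{12}+3a_{13}$. Hence $a_{13}\in2\mathbb L$. The identity $\log_F'(t)=1/\partial_yF(t,0)$ gives
$$[\mathbb P^3]=-a_{11}^3+2a_{11}a_{12}-a_{13}.$$
So $[\mathbb P^3]$ is congruent to $[\mathbb P^1]^3$ modulo $2$. By (6) and (7), we may take
$$\psi=2^{r-1}x+2^{2(r-k)-1}[\mathbb P^1]^kx^2 .\qquad∎$$
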